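\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\MI}{\mathsf{I}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\med}{\mathrm{med}}
\newcommand{\bias}{\mathrm{bias}}
\newcommand{\obj}{\mathtt{Obj}}

\title{An Approximation Scheme for Fair Rank Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fair rank aggregation, $n$ rankings of $d$ candidates must be merged into one ranking whose top positions respect given quotas for each group of candidates. Chakraborty, Das, Khan and Subramanian gave a $3$-approximation for every $q$-mean objective. For the median objective this has since been lowered to $2+\eps$ (Kendall tau, one constrained prefix), $2.881$ (Kendall tau, block fairness) and $2$ (Spearman footrule, one constrained prefix). We give a randomized polynomial-time $(1+\eps)$-approximation. It works for both metrics, both fairness notions, any number of groups, and every $q\in[1,\infty]$. More strongly, we compute a polynomial-size list of fair rankings such that every fair ranking is matched by a member of the list, up to a factor $1+\eps$, in its distance to each individual input. The result is new even without fairness constraints: it gives an approximation scheme for the center ranking problem, for which the best known factor was $2$.
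\end{abstract}

\section{Introduction}

Rank aggregation asks for a single ranking that represents a collection $S$ of $n$ rankings of $d$ candidates. Given a distance $D$ on rankings, the usual goal is to minimize the $q$-mean objective
\[
\obj_q(S,\sigma)=\Big(\sum_{\pi\in S}D(\sigma,\pi)^q\Big)^{1/q}.
\]
The case $q=1$ is the \emph{median} problem and the case $q=\infty$ is the \emph{center} problem. When the output decides who is hired or admitted, one may also require that it be \emph{proportionally fair}. The candidates are then divided into groups, and each group must receive neither too few nor too many of the top positions. This can be demanded of one prefix ($k$-fairness), of regularly spaced prefixes (block fairness), or of all long prefixes (strict fairness).

The fair problem was introduced by Wei et al.~\cite{WISR22} and by Chakraborty, Das, Khan and Subramanian~\cite{CDKS22}. The latter showed that an exact algorithm for the \emph{closest fair ranking} problem yields a $3$-approximation for every $q\ge1$. They gave such an algorithm for the Kendall tau distance under $k$-fairness and block fairness, and asked whether the factor $3$ can be beaten. For $q=1$, Chakraborty, Das, Dey and Yan~\cite{CDDY25} obtained $2+\eps$ under $k$-fairness and $2.881$ under block fairness. For the Spearman footrule with $q=1$ and $k$-fairness, Chakraborty, Mazumdar, Saha and Yan~\cite{CMSY26} obtained the factor $2$.

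Without fairness, the median has a polynomial-time approximation scheme (PTAS) under Kendall tau~\cite{KS07} and an exact algorithm under the footrule~\cite{DKNS01}. The center is less well understood. Only the folklore factor $2$ was known for general inputs~\cite{BBGH15}, and Alvin and Chakraborty~\cite{AC23} single out a PTAS for the Kendall tau center as a major challenge.

\subsection{Our Contributions}

We give one approximation scheme for all of these problems. Its guarantee holds for each input ranking separately.

\begin{theorem}\label{thm:main}
Fix $\eps>0$, and let $D$ be the Kendall tau or the Spearman footrule distance. Consider a satisfiable $k$-fairness or block-$k$-fairness constraint with any number of groups, or a satisfiable strict-$k$-fairness constraint with two groups. There is a randomized polynomial-time algorithm that, given a set $S$ of $n$ rankings of $d$ candidates, outputs a list of fair rankings with the following property. With probability at least $1-2^{-d}$, for every fair ranking $\sigma^*$ the list contains a ranking $\sigma$ such that
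\[
D(\sigma,\pi)\le(1+\eps)\,D(\sigma^*,\pi)\qquad\text{for all }\pi\in S .
\]
\end{theorem}

Taking $\sigma^*$ to be optimal and returning the best member of the list gives the following.

\begin{corollary}\label{cor:ptas}
In the setting of Theorem~\ref{thm:main}, $q$-mean fair rank aggregation has a randomized PTAS for every $q\in[1,\infty]$. The same holds for every efficiently computable monotone norm of the vector $(D(\sigma,\pi))_{\pi\in S}$.
\end{corollary}

The choice $\alpha_i=0$, $\beta_i=1$ in Definition~\ref{def:fair} makes every ranking fair, so the unconstrained problems are included. Table~\ref{tab} compares the ratios.

\begin{table}[h]
\centering
\begin{tabular}{lllll}
\toprule
Metric & Constraint & Objective & Previous ratio & This paper\\
\midrule
Kendall tau & $k$-fair & $q=1$ & $2+\eps$ \cite{CDDY25} & $1+\eps$\\
Kendall tau & block-fair & $q=1$ & $2.881$ \cite{CDDY25} & $1+\eps$\\
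Footrule & $k$-fair & $q=1$ & $2$ \cite{CMSY26} & $1+\eps$\\
Both & $k$-fair, block-fair & any $q$ & $3$ \cite{CDKS22} & $1+\eps$\\
Kendall tau & none & $q=2$ & $\sqrt2+\eps$ \cite{LPW24} & $1+\eps$\\
Both & none & $q=\infty$ & $2$ \cite{BBGH15} & $1+\eps$\\
\bottomrule
\end{tabular}
\caption{Approximation ratios for $\obj_q$.}\label{tab}
\end{table}

The Kendall tau median~\cite{BTT89,DKNS01}, the Kendall tau center~\cite{BBD09} and the footrule center~\cite{BBGH15} are NP-hard, and their objective values are polynomially bounded integers. For these problems, therefore, neither an exact algorithm nor a fully polynomial scheme exists unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Our result has two limitations. It does not cover strict fairness with three or more groups. Also, the exponent of the running time is triply exponential in $\mathrm{poly}(1/\eps)$, so the algorithm is not meant for practical use.

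The proof has two parts. Let $\Delta$ be the distance from $\sigma^*$ to the nearest input. We first confine each candidate to a \emph{window} of positions, so that the windows have total width $O_\eps(\Delta)$ and still contain a fair ranking almost as good as $\sigma^*$ (Theorem~\ref{thm:windows}). The difficulty is that the quotas may force a few candidates to travel far, and very many candidates could play this role. Sending a small random sample of candidates to the ends of their allowed ranges leaves few possibilities. We then optimize inside the windows, with additive error an arbitrarily small fraction of their total width (Theorem~\ref{thm:round}). For this we round a linear program of Sherali--Adams type, conditioning on sampled candidates in order of decreasing window length. The result is almost fair, and one closest fair ranking computation makes it exactly fair.

\medskip\noindent{\bf Comparison with the closest work.}
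The greedy algorithm for the closest fair ranking is from~\cite{CDKS22}. Ando and Yokoi~\cite{AY26} recognized that $k$-fairness and block fairness are flag matroid constraints, and proved the greedy algorithm optimal through the Bruhat order. Section~\ref{sec:cfr} follows their viewpoint. They also extend the ratios $2+\eps$ and $2.881$ to general matroids and flag matroids, which our scheme does not cover.

\subsection{Other related work}

We borrow several techniques. Guessing a constant number of inputs, and enumerating when only $O(\log n)$ choices remain, come from the closest string PTAS of Li, Ma and Wang~\cite{LMW02}. Claim~\ref{clm:live} is a version of the sampling lemma of Karger, Klein and Tarjan~\cite{KKT95}. Removing correlations by conditioning is due to Barak, Raghavendra and Steurer~\cite{BRS11} and Raghavendra and Tan~\cite{RT12}. Yoshida and Zhou~\cite{YZ14} applied it to dense assignment problems, which were first approximated by Arora, Frieze and Kaplan~\cite{AFK02}. We also use randomly shifted grids~\cite{Aro98} and an energy argument as in~\cite{FK99}.

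For the Ulam metric, which is also studied in~\cite{CDKS22}, no analogue of Corollary~\ref{cor:ptas} is to be expected: the median and the center are NP-hard to approximate within $35/34-\eps$ even without fairness~\cite{ACC26}.

\section{Preliminaries}

\paragraph*{Notations.}
The set of candidates is $V=[d]$. A \emph{placement} is any map $z:V\to[d]$. A \emph{ranking} is a bijective placement, so $\sigma(v)$ is the rank of $v$. We write $z[t]=\{v:z(v)\le t\}$, and $z_T$ for the restriction of $z$ to a set $T$. We write $u<_zv$ if $(z(u),u)$ is lexicographically smaller than $(z(v),v)$. Entropy and mutual information, in nats, are denoted by $\Ent$ and $\MI$, and total variation distance by $\TV$.

\paragraph*{Distance measures on rankings.}
It is convenient to define both distances for all placements.

\begin{definition}[Kendall tau and Spearman footrule]
The \emph{Kendall tau distance} $\K(z,z')$ is the number of pairs $\{u,v\}$ ordered differently by $<_z$ and $<_{z'}$. The \emph{Spearman footrule distance} is $\F(z,z')=\sum_v|z(v)-z'(v)|=\sum_{t\in[d]}|z[t]\,\triangle\,z'[t]|$.
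\end{definition}

Throughout, $D\in\{\K,\F\}$. Both are Hamming distances. The \emph{coordinates} of $\K$ are the pairs $\{u,v\}$, with the bit recording their order; such a coordinate \emph{involves} $u$ and $v$. The coordinates of $\F$ are the pairs $(v,t)$, with the bit recording whether $z(v)\le t$; such a coordinate involves $v$.

\begin{lemma}\label{lem:basic}
For rankings $\sigma,\pi$ and a placement $z$, we have $\F(\sigma,\pi)\le2D(\sigma,\pi)$ and $D(z,\sigma)\le4\F(z,\sigma)$.
\end{lemma}
\begin{proof}
Only $D=\K$ needs a proof. The first bound~\cite{DG77} holds because $v$ lies in at least $|\sigma(v)-\pi(v)|$ inverted pairs. For the second, put $e_v=|z(v)-\sigma(v)|$. If $z$ and $\sigma$ order $\{u,v\}$ differently, then $|\sigma(u)-\sigma(v)|\le2\max(e_u,e_v)$. Charge the pair to a member attaining the maximum. Each $v$ is charged at most $4e_v$ times.
\end{proof}

\paragraph*{Fair rankings.}
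The candidates are partitioned into nonempty groups $G_1,\dots,G_g$. We are given rationals $\alpha_i,\beta_i\in[0,1]$ and an integer $k\in[d]$.

\begin{definition}[Fairness notions~\cite{CDKS22}]\label{def:fair}
Consider the condition that $\lfloor\alpha_it\rfloor\le|\sigma[t]\cap G_i|\le\lceil\beta_it\rceil$ for all $i\in[g]$. A ranking $\sigma$ is \emph{$k$-fair} if this holds for $t=k$, and \emph{strict-$k$-fair} if it holds for all $k\le t\le d$. Given $b$ such that all $b\alpha_i$ and $b\beta_i$ are integers, $\sigma$ is \emph{block-$k$-fair} if it holds for all multiples $t$ of $b$ with $k\le t\le d$.
\end{definition}

\paragraph*{Probabilistic tools.}
Pinsker's inequality and Jensen's inequality give two bounds for discrete random variables $X,Y,Z$. The expected $\TV$ distance between the law of $X$ given $(Y,Z)$ and its law given $Z$ is at most $\sqrt{\MI(X;Y\mid Z)/2}$. The same bound holds for the expected $\TV$ distance between the law of $(X,Y)$ given $Z$ and the product of its two marginals.

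We also use McDiarmid's inequality~\cite{McD89}. If $f$ is a function of independent variables, and changing the $j$th variable changes $f$ by at most $b_j$, then $\Pr[f\ge\E f+x]\le\exp(-2x^2/\sum_jb_j^2)$.

\section{Closest Fair Ranking}\label{sec:cfr}

This section collects the properties of the constraints that we need. Each notion above is a \emph{quota system}: there is a set of \emph{checkpoints} $t$, and at each of them we require $L_i(t)\le|\sigma[t]\cap G_i|\le U_i(t)$ for given integers $L_i(t),U_i(t)$. We assume that a fair ranking exists. We may then treat $0$ and $d$ as checkpoints, with $L_i(0)=U_i(0)=0$ and $L_i(d)=U_i(d)=|G_i|$.

For a checkpoint $t$ and a set $X\subseteq V$ with $x_i=|X\cap G_i|$, define
\begin{equation}\label{eq:rank}
r_t(X)=\min\Big\{\sum_i\min(x_i,U_i(t)),\ \ t-\sum_i\max(L_i(t)-x_i,0)\Big\}.
\end{equation}
Adding a candidate $v\notin X$ increases $r_t$ by $0$ or $1$. In the latter case we say that $v$ \emph{raises} $r_t$ over $X$. Let $\med$ denote the middle one of three numbers. The right side of~\eqref{eq:rank} equals
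\[
\sum_i\min(x_i,L_i(t))-\sum_iL_i(t)+\min\Big\{t,\sum_i\med(L_i(t),x_i,U_i(t))\Big\}.
\]
Hence $v\in G_i$ raises $r_t$ over $X$ exactly when
\begin{equation}\label{eq:raise}
x_i<L_i(t),\qquad\text{or}\qquad x_i<U_i(t)\ \text{ and }\ \sum_j\med(L_j(t),x_j,U_j(t))<t .
\end{equation}
This condition only gets harder as $X$ grows, so $r_t$ is the rank function of a matroid. By~\eqref{eq:rank}, its bases are the sets of size $t$ that meet the quotas at $t$.

Call the system \emph{coherent} if, for all checkpoints $s<t$, a candidate that raises $r_s$ over $X$ also raises $r_t$ over $X$. In the language of~\cite{AY26}, the matroids form a flag matroid.

\begin{lemma}\label{lem:coherent}
Each constraint in Theorem~\ref{thm:main} is given by a coherent quota system.
\end{lemma}
\begin{proof}
Since $r_0=0$ and $r_d(X)=|X|$, the cases $s=0$ and $t=d$ are automatic. This settles $k$-fairness.

For block fairness, \eqref{eq:raise} says that $x_i<\alpha_it$, or that $x_i<\beta_it$ and $\sum_j\med(\alpha_j,x_j/t,\beta_j)<1$. This gets easier as $t$ grows.

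For strict fairness with two groups, use the equivalent bounds
\[
L_1(t)=\max\{\lfloor\alpha_1t\rfloor,\,t-\lceil\beta_2t\rceil\},\qquad U_1(t)=\min\{\lceil\beta_1t\rceil,\,t-\lfloor\alpha_2t\rfloor\},
\]
together with $L_2(t)=t-U_1(t)$ and $U_2(t)=t-L_1(t)$. All four are nondecreasing in $t$. Now \eqref{eq:raise} says that $x_i<L_i(t)$, or that $x_i<U_i(t)$ and $|X|<t$. Again this gets easier as $t$ grows.
\end{proof}

From now on we fix a coherent system. For $t$ between consecutive checkpoints $s<s'$, define
\begin{equation}\label{eq:higgs}
r_t(X)=\min\{r_{s'}(X),\ r_s(X)+t-s\},
\end{equation}
which is the classical Higgs lift. Formulas \eqref{eq:rank} and \eqref{eq:higgs} also make sense for $x\in[0,1]^V$, with $x_i=\sum_{v\in G_i}x_v$. We identify sets with their indicator vectors and put
\[
\varphi_t(x)=\sum_vx_v+t-2r_t(x),\qquad \Phi(z)=\sum_{t\in[d]}\varphi_t(z[t]).
\]

\begin{lemma}\label{lem:cfr}
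The following hold for every $t\in[d]$ and every placement $z$.
\begin{enumerate}
\item[(a)] $r_t$ is a matroid rank function with $r_t(V)=t$. Every fair $\sigma$ satisfies $|\sigma[t]\cap X|\le r_t(X)$ for all $X$.
\item[(b)] The sets $P(z)[t]=\{v: v\text{ raises }r_t\text{ over }\{u:u<_zv\}\}$ are the prefixes of a fair ranking $P(z)$. It satisfies $D(z,P(z))\le D(z,\sigma)$ for every fair $\sigma$, and $\F(z,P(z))=\Phi(z)$.
\item[(c)] $\varphi_t$ is the maximum of at most four functions of the form $c+\sum_i|x_i-b_i|$ with integers $b_i$. In particular, it is $1$-Lipschitz in the $\ell_1$ norm.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By coherence, $f=r_{s'}-r_s$ is nondecreasing, with values between $0$ and $s'-s$. So \eqref{eq:higgs} holds for all $s\le t\le s'$, and it reads $r_t=r_s+\min\{f,t-s\}$. Thus $v$ raises $r_t$ over $X$ exactly when it raises $r_s$, or it raises $r_{s'}$ and $f(X)<t-s$. This gets harder as $X$ grows, so $r_t$ is a matroid rank function, and clearly $r_t(V)=t$. For fair $\sigma$, the number $|\sigma[t]\cap X|$ is at most $|\sigma[s']\cap X|\le r_{s'}(X)$. It is also at most $|\sigma[s]\cap X|+t-s\le r_s(X)+t-s$.

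(b) The condition for raising $r_t$ gets easier as $t$ grows, so the sets $P(z)[t]$ are nested. Each is the greedy basis of $r_t$, so $P(z)$ is a fair ranking. For every initial segment $X$ of $<_z$ and every fair $\sigma$,
\[
|P(z)[t]\cap X|=r_t(X)\ge|\sigma[t]\cap X| .
\]
Taking $X=z[t]$ and summing over $t$ gives both statements about $\F$. For $\K$ we use the following standard fact about the Bruhat order~\cite[Theorem 2.1.5]{BB05}: if rankings satisfy $|\sigma'[t]\cap\pi[s]|\ge|\sigma[t]\cap\pi[s]|$ for all $s,t$, then $\K(\sigma',\pi)\le\K(\sigma,\pi)$. Apply it with $\sigma'=P(z)$ and with $\pi$ the ranking given by $<_z$.

(c) Substitute \eqref{eq:rank} into \eqref{eq:higgs}, and use the identities $y-2\min(y,U)=|y-U|-U$ and $y+2\max(L-y,0)=|y-L|+L$.
\end{proof}

\section{Fair Rank Aggregation}

We now prove Theorem~\ref{thm:main}. The two main steps are in Sections~\ref{sec:windows} and~\ref{sec:round}, and Section~\ref{sec:final} combines them.

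\begin{definition}[Window system]
A \emph{window system} around a ranking $\rho$ assigns to each candidate $v$ an interval $W_v\subseteq[d]$ containing $\rho(v)$. Its \emph{width} is $\sum_v(|W_v|-1)$. It \emph{contains} a ranking $\sigma$ if $\sigma(v)\in W_v$ for all $v$.
\end{definition}

\subsection{Confining the candidates to windows}\label{sec:windows}

\begin{theorem}\label{thm:windows}
Let $1/\eps$ be a positive integer. There are a constant $C=C(\eps)$ and a randomized polynomial-time algorithm with the following guarantee. Given $\rho\in S$ and an integer $\Delta\ge1$, let $N=\{\pi\in S:D(\pi,\rho)\le\Delta/\eps\}$. The algorithm outputs a list of window systems around $\rho$, each of width at most $C\Delta$. For every fair $\sigma^*$ with $D(\sigma^*,\rho)=\Delta$, with probability at least $1/2$ one of these systems contains a fair ranking $\sigma^\circ$ such that
\[
D(\sigma^\circ,\pi)\le D(\sigma^*,\pi)+12\eps\Delta\qquad\text{for all }\pi\in N.
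\]
\end{theorem}

\paragraph*{Description of the algorithm.}
Let $\Inv(z)$ be the set of coordinates on which $z$ differs from $\rho$. Put
\[
C_1=2\eps^{-2}(3/\eps)^{1/\eps},\qquad\eta=\eps/(64C_1),\qquad C=32C_1/\eta .
\]
For every set of at most $1/\eps$ rankings from $N$, called \emph{anchors}, and every $l\in\{0,\dots,1/\eps-1\}$, do the following.
\begin{enumerate}
\item Let $E$ be the union of $\Inv(\pi)$ over the anchors $\pi$. Let $R_0(v)$ be the number of coordinates in $E$ that involve $v$, and define recursively
\[
n_j(v)=|\{u\ne v:|\rho(u)-\rho(v)|\le R_j(u)\}|,\qquad R_{j+1}(v)=\big(R_j(v)+n_j(v)\big)/\eps .
\]
Put $R=R_{l+1}$, $\tau^-(v)=\max\{1,\rho(v)-R(v)\}$ and $\tau^+(v)=\min\{d,\rho(v)+R(v)\}$.
\item Independently mark each candidate \emph{left} with probability $\eta$, \emph{right} with probability $\eta$, and leave it unmarked otherwise.
\item For each $t\in[d]$, split $V$ into $X_t^-=\{v:\tau^+(v)\le t\}$, $X_t^+=\{v:\tau^-(v)>t\}$ and the rest $X^0_t$.
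\begin{itemize}
\item A candidate $v\in X_t^+$ is \emph{live} at $t$ if it raises $r_t$ over $X_t^-\cup\{u\in X_t^+:u\text{ is left},\ u<_{\tau^-}v\}$.
\item A candidate $v\in X_t^-$ is \emph{live} at $t$ if it does not raise $r_t$ over
\[
(X_t^-\cup X_t^0)\setminus\big(\{v\}\cup\{u\in X_t^-:u\text{ is right},\ v<_{\tau^+}u\}\big).
\]
\end{itemize}
Let $Z_t$ consist of $X_t^0$ and the candidates that are live at $t$.
\item Let $W_v$ be the maximal interval $[x,y]\subseteq[d]$ containing $\rho(v)$ such that $v\in Z_t$ for all $x\le t<y$. Output this system if its width is at most $C\Delta$.
\end{enumerate}
The running time is polynomial for fixed $\eps$. We have $|E|\le\Delta/\eps^2$, and $\sum_vn_j(v)\le2\sum_uR_j(u)$ because $\rho$ is a bijection. Hence
\begin{equation}\label{eq:R}
\sum_vR(v)\le C_1\Delta .
\end{equation}

\paragraph*{Showing the guarantee.}
Fix $\sigma^*$. We first show that the candidates that $\sigma^*$ moves out of their ranges $[\tau^-(v),\tau^+(v)]$ can be put back almost for free.

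\begin{claim}\label{clm:tau}
For some choice of the anchors and of $l$, there is a placement $\tau$ with $\tau^-\le\tau\le\tau^+$ such that $D(\pi,\tau)+D(\tau,\sigma^*)\le D(\pi,\sigma^*)+10\eps\Delta$ for all $\pi\in N$.
\end{claim}
\begin{proof}
Start with no anchors. While some $\pi\in N$ has $|(\Inv(\sigma^*)\cap\Inv(\pi))\setminus E|>\eps\Delta$, make it an anchor. Since $|\Inv(\sigma^*)|=\Delta$, at most $1/\eps$ anchors are chosen.

Put $e_v=|\sigma^*(v)-\rho(v)|$, so that $\sum_ve_v\le2\Delta$ by Lemma~\ref{lem:basic}. Call $v$ \emph{near} if $e_v\le R_l(v)$, \emph{far} if $e_v>R_{l+1}(v)$, and \emph{medium} otherwise. A candidate is medium for at most one $l$. So we can choose $l$ such that the sum of $e_v$ over the medium candidates is at most $2\eps\Delta$. Let $\tau(v)=\rho(v)$ for far $v$, and $\tau(v)=\sigma^*(v)$ for all other $v$. Then $\tau^-\le\tau\le\tau^+$.

Fix $\pi\in N$. Call a coordinate \emph{bad} if $\tau$ differs there from both $\sigma^*$ and $\pi$. Then $D(\pi,\tau)+D(\tau,\sigma^*)-D(\pi,\sigma^*)$ is twice the number of bad coordinates. Every bad coordinate involves a far candidate $u$, and there are two cases.
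\begin{itemize}
\item \emph{$\tau$ agrees with $\rho$ on the coordinate.} Then the coordinate lies in $\Inv(\sigma^*)\cap\Inv(\pi)$. At most $\eps\Delta$ such coordinates lie outside $E$, and at most $\sum_{u\text{ far}}R_0(u)$ lie in $E$.
\item \emph{$\tau$ disagrees with $\rho$.} Then $D=\K$, and the coordinate is $\{u,v\}$ where $v$ is not far and $\rho(u)$ lies in the closed interval between $\rho(v)$ and $\sigma^*(v)$. Each far $u$ is in at most $n_l(u)$ such pairs with $v$ near. Each medium $v$ is in at most $e_v$ such pairs.
\end{itemize}
For far $u$ we have $R_0(u)+n_l(u)\le\eps R_{l+1}(u)\le\eps e_u$. So there are at most $\eps\Delta+2\eps\Delta+2\eps\Delta$ bad coordinates.
\end{proof}

Fix these anchors and this $l$. Define $\tau'(v)$ to be $\tau^-(v)$ if $v$ is left, $\tau^+(v)$ if $v$ is right, and $\tau(v)$ otherwise. Put $\sigma^\circ=P(\tau')$.

\begin{claim}\label{clm:live}
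The window system contains $\sigma^\circ$, and its expected width is at most $C\Delta/4$.
\end{claim}
\begin{proof}
Note that $X_t^-\subseteq\rho[t]\subseteq X_t^-\cup X_t^0$. For $v\in X_t^+$, the set in the definition of liveness consists of predecessors of $v$ in $<_{\tau'}$. So if $v$ is not live, submodularity gives $v\notin\sigma^\circ[t]$. For $v\in X_t^-$, the set in the definition contains all predecessors of $v$. So if $v$ is not live, then $v\in\sigma^\circ[t]$. Thus $\sigma^\circ[t]\,\triangle\,\rho[t]\subseteq Z_t$ for all $t$, which implies $\sigma^\circ(v)\in W_v$ for all $v$.

The width is at most $\sum_t|Z_t|$. Fix $t$ and scan $X_t^+$ in increasing order of $<_{\tau^-}$, adding the left candidates to $X_t^-$. Whether $v$ is live depends only on earlier marks. Each live candidate is left with probability $\eta$, and in that case it increases the rank of the current set. By Lemma~\ref{lem:cfr}(a), the total increase is at most
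\[
t-r_t(X_t^-)\le|\sigma^*[t]\setminus X_t^-|\le|X_t^0|+|\sigma^*[t]\setminus\rho[t]| .
\]
So the expected number of live candidates in $X_t^+$ is at most $1/\eta$ times this bound.

Similarly, scan $X_t^-$ in decreasing order of $<_{\tau^+}$, deleting the right candidates from the set $X=X_t^-\cup X_t^0$. Each live candidate is deleted with probability $\eta$, and in that case $|X|-r_t(X)$ drops by one. This quantity is nonnegative and never increases. Initially it is at most $|X\setminus\sigma^*[t]|\le|X_t^0|+|\rho[t]\setminus\sigma^*[t]|$.

By \eqref{eq:R}, $\sum_t|X_t^0|\le2C_1\Delta$. Therefore
\[
\E\sum_t|Z_t|\le2C_1\Delta+\frac{4C_1\Delta+\F(\sigma^*,\rho)}{\eta}\le\frac{8C_1\Delta}{\eta}=\frac{C\Delta}4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:windows}]
We claim that $\E D(\tau,\tau')\le16\eta C_1\Delta=\eps\Delta/4$. For $\F$ this is immediate from~\eqref{eq:R}. For $\K$, a pair $\{u,v\}$ can change order only if one of its members is marked and $|\rho(u)-\rho(v)|\le2\max(R(u),R(v))$. At most $4C_1\Delta$ pairs satisfy the second condition, and each satisfies the first with probability at most $4\eta$.

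By Markov's inequality, with probability at least $1/2$ we have $D(\tau,\tau')\le\eps\Delta$ and the width is at most $C\Delta$. In that case, for every $\pi\in N$,
\begin{align*}
D(\pi,\sigma^\circ)&\le D(\pi,\tau')+D(\tau',\sigma^*)&&\text{(triangle inequality and Lemma~\ref{lem:cfr}(b))}\\
&\le D(\pi,\tau)+D(\tau,\sigma^*)+2\eps\Delta&&\text{(triangle inequality)}\\
&\le D(\pi,\sigma^*)+12\eps\Delta&&\text{(Claim~\ref{clm:tau}).}\qedhere
\end{align*}
\end{proof}

\subsection{Optimizing inside the windows}\label{sec:round}

\begin{theorem}\label{thm:round}
For every fixed $\delta\in(0,1)$ there is a randomized polynomial-time algorithm with the following guarantee. It is given a window system of width at most $M$ around a ranking $\rho$, where $M\ge1$, a set $N$ of at most $n$ rankings, and numbers $(c_\pi)_{\pi\in N}$. It outputs a fair ranking $\sigma$. If the system contains a fair $\sigma^\circ$ with $D(\sigma^\circ,\pi)\le c_\pi$ for all $\pi\in N$, then with probability at least $1/2$,
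\[
D(\sigma,\pi)\le c_\pi+\delta M\qquad\text{for all }\pi\in N.
\]
\end{theorem}

Let $\gamma$ be the largest power of $1/2$ that is at most $\delta/1100$, and put
\[
A=\gamma^{-2},\qquad B=A^A,\qquad\Lambda=2M/\gamma,\qquad\zeta=5\gamma M .
\]
Note that $\Lambda/A=2\gamma M$. We first discretize the instance, then give the algorithm and its running time, and finally analyze the error.

\paragraph*{Discretization.}
Consider the candidates with $w_v:=|W_v|-1\ge1$. Let $\ell_v$ be the least power of two that is at least $w_v/\gamma$. Take the dyadic grids on $\mathbb{Z}$, all shifted by a common integer. Let $J_v$ be the intersection of $[d]$ with the cell of length $\ell_v$ that contains $\rho(v)$. The intervals $J_v$ form a laminar family, and $\sum_v|J_v|\le\Lambda$. For a uniformly random shift modulo $\max_v\ell_v$, we have $\Pr[W_v\not\subseteq J_v]\le\gamma$. By trying all shifts, we find one for which $\sum_{v:W_v\not\subseteq J_v}w_v\le\gamma M$.

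Order these candidates by nonincreasing $|J_v|$, breaking ties by index. Call $u$ an \emph{ancestor} of $v$ if $u$ comes earlier and $J_u\supseteq J_v$. This defines a forest, in which unrelated candidates have disjoint intervals. Let $h(v)$ be the depth of $v$, roots having depth $1$. The candidates with $t\in J_v$ form the \emph{chain at $t$}, and their depths are $1,\dots,m(t)$ for some $m(t)\ge0$. Since $h(v)\le m(\rho(v))$,
\begin{equation}\label{eq:load}
\sum_vh(v)\le\sum_tm(t)\le\Lambda .
\end{equation}

\emph{Freeze} $v$ if $w_v=0$, or $W_v\not\subseteq J_v$, or $|J_v|<h(v)/A$. For frozen $v$ put $Q_v=\{\rho(v)\}$. The other candidates are \emph{free}. From now on the forest, the chains, $h$ and $m$ refer to the free candidates only. Depths can only decrease, so \eqref{eq:load} still holds, and $h(v)\le A|J_v|$ for all free $v$. For free $v$, split $J_v$ into at most $A$ intervals of size at most $\lceil|J_v|/A\rceil$, and let $Q_v$ be the set of their left endpoints.

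Let $z^\circ(v)$ be the point of $Q_v$ nearest to $\sigma^\circ(v)$. The candidates with $W_v\not\subseteq J_v$ contribute at most $\gamma M$ to $\F(z^\circ,\sigma^\circ)$. The other frozen candidates contribute at most $\Lambda/A$, and so do the free ones. Hence $\F(z^\circ,\sigma^\circ)\le\zeta$, and Lemmas~\ref{lem:basic} and~\ref{lem:cfr}(b) give
\begin{equation}\label{eq:zcirc}
\Phi(z^\circ)\le\zeta,\qquad D(z^\circ,\pi)\le c_\pi+4\zeta\quad(\pi\in N).
\end{equation}

Below, all placements lie in $\prod_vQ_v$. On this domain, $D(z,\pi)$ has two useful properties.
\begin{itemize}
\item[(D1)] It is a sum of functions of single candidates, plus at most one $\{0,1\}$-valued function of $(z(u),z(v))$ for each free $v$ and each ancestor $u$ of $v$.
\item[(D2)] Changing $z(v)$ for one free $v$ changes it by at most $2A|J_v|$.
\end{itemize}
Both are clear for $\F$. For $\K$, (D1) holds because unrelated free candidates have a fixed order. For (D2), moving $v$ can reverse $\{u,v\}$ only if $u$ is an ancestor of $v$ or $\rho(u)\in J_v$. There are at most $h(v)+|J_v|$ such $u$.

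\paragraph*{Epochs and seeds.}
For an offset $o\in\{0,\dots,A-1\}$, put $H_j=A^{2+o}B^j$ for $j\ge0$. A free candidate $v$ is in \emph{epoch} $j$ if $j$ is the least index with $h(v)\le H_j$. For an integer $m$, let $m^-$ be the largest $H_j$ that is smaller than $m$, or $0$ if there is none. The open interval $(m/A,m)$ contains at most one power of $A$. So for uniformly random $o$ we have $\Pr[m^->m/A]\le1/A$, and hence $\E m^-\le2m/A$. By \eqref{eq:load} we can fix $o$ such that
\begin{equation}\label{eq:epoch}
\sum_tm(t)^-+\sum_vh(v)^-\le4\Lambda/A .
\end{equation}

Put $\lambda=\Lambda/(2A^4\lceil\ln(20n)\rceil)$. The \emph{length} of a set of free candidates is the sum of $|J_v|$ over the set. A free candidate $v$ in epoch $j$ is \emph{long} if $H_0|J_v|\ge\lambda$. It is \emph{heavy} if $H_j|J_v|\ge\lambda$, and \emph{light} otherwise. In epoch $0$, heavy and long mean the same. Within an epoch, descendants of light candidates are light. So the light candidates of each epoch form subtrees, which we call \emph{components}. A component of epoch $j$ has at most $H_j$ levels, so its length is less than $\lambda$.

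Let $\Xi$ be the least $H_j$ that is at least $d$. A \emph{seed} is an integer $\xi\in[\Xi]$. It \emph{hits} a candidate $v$ of epoch $j\ge1$ if $h(v)\equiv\xi\pmod{H_j}$. In each epoch $j\ge1$, a uniform seed thus selects a uniform depth in $[H_j]$. Let $Y_\xi$ be the set of heavy candidates hit by $\xi$. It has at most one candidate per epoch on each chain, so
\begin{equation}\label{eq:block}
\lambda|Y_\xi|\le\sum_t\ \sum_{j\ge1:\,H_{j-1}<m(t)}H_j\le2B\Lambda .
\end{equation}
A \emph{cluster} is a set $Y_\xi$ or a set consisting of one free candidate.

Finally, put $\iota=(AB)^{-2}$. Choose integer constants $\kappa_2\ge H_0$ and $\kappa_1$ such that
\[
\omega:=\sum_{a=1}^{\kappa_2}\frac1a\ge\frac{\ln A}{\iota},\qquad\kappa_1\ge\frac{\kappa_2\ln A}{\iota},
\]
and let $\kappa=\kappa_1+\kappa_2+2$.

\paragraph*{Description of the algorithm.}
We enumerate the values of $z^\circ$ on the long candidates. For each guess we replace their sets $Q_v$ by the guessed singletons, keeping these candidates in the forest, and solve the following feasibility problem.

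For each union $T$ of at most $\kappa$ clusters there is a probability distribution $\mu_T$ on $\prod_{v\in T}Q_v$. Any two of these must have the same marginal on their common candidates. There are also numbers $s_t\ge0$ with $\sum_ts_t\le\zeta$. For each union $T$ of at most $\kappa-2$ clusters we require
\begin{align}
\E_\mu[D(z,\pi)\mid z_T=a]&\le c_\pi+4\zeta&&\text{for all $\pi\in N$ and all $a$ with $\mu_T(a)>0$},\label{eq:lp1}\\
\sum_a\mu_T(a)\,\varphi_t(x^{t,a})&\le s_t&&\text{for all }t\in[d],\label{eq:lp2}
\end{align}
where $x^{t,a}_v=\Pr_\mu[z(v)\le t\mid z_T=a]$. The expectation in \eqref{eq:lp1} is taken term by term, using (D1). Constraint \eqref{eq:lp1} is linear after multiplication by $\mu_T(a)$. By Lemma~\ref{lem:cfr}(c), \eqref{eq:lp2} can be written linearly with auxiliary variables. For the correct guess, \eqref{eq:zcirc} shows that the point mass at $z^\circ$ is feasible.

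If the program is feasible, we round a solution in three stages.

\medskip\noindent\emph{Stage 1.}
Choose $k_1$ uniformly from $\{0,\dots,\kappa_1-1\}$ and draw $k_1$ independent uniform seeds. Let $Y$ be the union of their clusters $Y_\xi$. Draw values for $Y$ from $\mu_Y$, and let $\nu$ be $\mu$ conditioned on these values. Then $\nu$ gives consistent joint distributions for any $\kappa_2+2$ candidates.

\medskip\noindent\emph{Stage 2.}
Choose $k_2\in[\kappa_2]$ with $\Pr[k_2=a]=1/(a\omega)$, and draw $k_2$ new independent uniform seeds. Let $T$ be the set of light candidates that are in epoch $0$ or are hit by a new seed. For free $v$, let $T(v)$ consist of the members of $T$ in the epoch of $v$ that are ancestors of $v$ or equal to $v$. Thus $|T(v)|\le\kappa_2$, and $T(v)=\emptyset$ for heavy $v$.

Going down the forest, draw a value for each $v\in T$ from $\nu$ conditioned on the values already drawn for $T(v)\setminus\{v\}$. Different components are processed independently. By induction, the values on each set $T(v)$ have the law given by $\nu$. Let $p_v$ be the law of $z(v)$ under $\nu$ conditioned on the values of $T(v)$.

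\medskip\noindent\emph{Stage 3.}
If $v$ is long or in epoch $0$, then $p_v$ is a point mass, and we let $z(v)$ be that point. Call the other free candidates \emph{loose}. For each group $G_i$, take the forest induced on its loose candidates and cut it after every $A$ levels. Call the resulting subtrees \emph{bundles}. A bundle has length at most $A\lambda/H_0\le\lambda$.

Independently for each bundle $\mathcal{B}$, draw $z_{\mathcal B}$ so that each $z(v)$ has law $p_v$ and, for every $t$, the number $|z[t]\cap\mathcal{B}|$ is the floor or the ceiling of its expectation. To do so, send one unit of flow from each $v\in\mathcal B$ to the positions according to $p_v$, and then along the path $1\to2\to\dots\to d$ to a sink. By flow integrality, this flow is a convex combination of integral flows that round the value on every arc up or down. Such a combination can be found in polynomial time, and we sample from it.

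\medskip
The result for this guess is the fair ranking $P(z)$. Among the results of all guesses, we return one that minimizes $\max_{\pi\in N}(D(\sigma,\pi)-c_\pi)$. If no program is feasible, we return $P(\rho)$.

\paragraph*{Running time analysis.}
There are at most $H_0\Lambda/\lambda=O_\delta(\log 2n)$ long candidates, each with at most $A$ values. So there are polynomially many guesses. There are $O_\delta(d)$ clusters, and each has $O_\delta(\log 2n)$ members by~\eqref{eq:block}. So the linear program has polynomial size.

\paragraph*{Showing the approximation guarantee.}
Consider the correct guess. In Stage 2, a candidate sees only the samples above it. The next lemma shows that the samples below it carry little further information.

\begin{lemma}\label{lem:info}
Let $X_1,\dots,X_H,X$ take at most $A$ values each, and suppose that any $\kappa_2+2$ of them have a joint distribution, consistently with taking marginals. Let $k_2$ be as in Stage 2. Let $\Gamma$ be the set formed by $k_2$ independent uniform indices from $[H]$, and let $u$ be one more independent uniform index. Write $\Gamma_u=\Gamma\cap[u]$. Then
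\[
\E\,\MI(X_u;X_\Gamma\mid X_{\Gamma_u})\le\iota\qquad\text{and}\qquad\E\,\MI(X_u;X\mid X_{\Gamma_u})\le\iota .
\]
\end{lemma}
\begin{proof}
Let $G(a)$ be the expected joint entropy of the variables at $a$ independent uniform indices. Condition on $k_2=a$. The $a+1$ drawn indices are exchangeable, so any one of them can play the role of $u$.

Sort these indices and expand their joint entropy by the chain rule. The term of an index $u$ that is drawn only once is $\Ent(X_u\mid X_{\Gamma_u})$. If $u$ is drawn more than once, then $u\in\Gamma_u$ and this conditional entropy is zero. Hence
\[
\E\,\Ent(X_u\mid X_{\Gamma_u})\le\frac{G(a+1)}{a+1}.
\]
Also $\E\,\Ent(X_u\mid X_\Gamma)=G(a+1)-G(a)$. Subtracting,
\[
\E\,\MI(X_u;X_\Gamma\mid X_{\Gamma_u})\le a\Big(\frac{G(a)}a-\frac{G(a+1)}{a+1}\Big).
\]
With the weights $1/(a\omega)$, the right side telescopes to at most $G(1)/\omega\le(\ln A)/\omega\le\iota$.

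For the second bound, expand in the same way the mutual information between $X$ and the $a+1$ variables. It is at most $\ln A$, so $\E\,\MI(X_u;X\mid X_{\Gamma_u})\le(\ln A)/(a+1)$. Averaging over $a$ gives at most $(\ln A)/\omega\le\iota$.
\end{proof}

\begin{claim}\label{clm:info}
Fix $t\in[d]$, an epoch $j$ and a free candidate $v$. Let $\mathcal C$ be the set of candidates of epoch $j$ in the chain at $t$. If $j\ge1$, then each of
\[
\sum_{u\in\mathcal C}\E\sqrt{\tfrac12\MI_\nu\big(z(u);z_{T\cap\mathcal C}\mid z_{T(u)}\big)}\qquad\text{and}\qquad\sum_{u\in\mathcal C}\E\sqrt{\tfrac12\MI_\nu\big(z(u);z(v)\mid z_{T(u)}\big)}
\]
is at most $H_{j-1}/A$. If $j=0$, both are zero. The expectations are over Stage 1 and the seeds of Stage 2.
\end{claim}
\begin{proof}
For $j=0$, either $u\in T(u)$ or $Q_u$ is a singleton, so all terms vanish. Let $j\ge1$. We show that, in each of the two sums, the expected mutual informations add up to at most $2\iota H_j$. Since $|\mathcal C|\le H_j$, the Cauchy--Schwarz inequality then gives the bound $H_j\sqrt\iota=H_{j-1}/A$.

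For the light candidates, fix Stage 1. For $h\in[H_j]$, let $X_h=z(u)$ if $\mathcal C$ has a light candidate $u$ of depth $h$, and let $X_h$ be constant otherwise. Lemma~\ref{lem:info}, with $X=z(v)$, bounds their total by $\iota H_j$.

For the heavy candidates, $T(u)=\emptyset$. Fix the seeds of Stage 2, which are independent of Stage 1. Let $T'$ be $T\cap\mathcal C$ or $\{v\}$, so that $|T'|\le\kappa_2$. For any seeds $\xi_1,\dots,\xi_{\kappa_1}$, the chain rule gives
\[
\sum_{a=0}^{\kappa_1-1}\MI_\mu\big(z_{Y_{\xi_{a+1}}};z_{T'}\mid z_{Y_{\xi_1}\cup\dots\cup Y_{\xi_a}}\big)\le\kappa_2\ln A\le\iota\kappa_1 .
\]
So $\E\,\MI_\nu(z_{Y_\xi};z_{T'})\le\iota$ for a fresh uniform seed $\xi$. This seed hits each heavy $u\in\mathcal C$ with probability $1/H_j$, and it hits at most one of them. Therefore the sum of $\E\,\MI_\nu(z(u);z_{T'})$ over these $u$ is at most $\iota H_j$.
\end{proof}

We can now show that $z$ is almost fair and almost meets the targets.

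\begin{lemma}\label{lem:fair}
$\E\,\Phi(z)\le\zeta+9\Lambda/A$.
\end{lemma}
\begin{proof}
Fix $t$. Let $x_v$ be the probability under $p_v$ that $z(v)\le t$, and for frozen $v$ let it be the indicator of $\rho(v)\le t$. A candidate outside the chain at $t$ is on a fixed side of $t$.

We first bound $\E\varphi_t(x)$. Let $\mathcal C$ be the part of the chain at $t$ that lies in its last epoch. The chain has $m(t)^-$ other members. Let $x'_v$ be the probability under $\nu$ that $z(v)\le t$, conditioned on the values drawn for $T\cap\mathcal C$. For fixed seeds, the values drawn for $Y\cup(T\cap\mathcal C)$ have the law given by $\mu$. So \eqref{eq:lp2} gives $\E\varphi_t(x')\le s_t$. By Pinsker's inequality and Claim~\ref{clm:info}, $\E\sum_{u\in\mathcal C}|x_u-x'_u|\le m(t)/A$. Since $\varphi_t$ is $1$-Lipschitz,
\begin{equation}\label{eq:frac}
\E\varphi_t(x)\le s_t+m(t)^-+m(t)/A .
\end{equation}

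Now fix Stages 1 and 2. We claim that
\begin{equation}\label{eq:int}
\E\varphi_t(z[t])\le\varphi_t(x)+4m(t)/A .
\end{equation}
If $m(t)\le H_0$, then $x$ is the indicator of $z[t]$ and there is nothing to prove. Otherwise $m(t)>A^2$. Let $m_i$ be the number of loose candidates of $G_i$ in the chain at $t$. They lie in $\lceil m_i/A\rceil$ bundles. The counts $y_i=|z[t]\cap G_i|$ are independent, with means $\bar y_i=\sum_{v\in G_i}x_v$ and variances at most $m_i/4$. Let $b_i$ be an integer.
\begin{itemize}
\item If $m_i\le A$, then $y_i\in\{\lfloor\bar y_i\rfloor,\lceil\bar y_i\rceil\}$, so $\E|y_i-b_i|=|\bar y_i-b_i|$.
\item If $m_i>A$, then $|y_i-\bar y_i|\le\lceil m_i/A\rceil\le2m_i/A$.
\end{itemize}
So each of the at most four functions in Lemma~\ref{lem:cfr}(c), evaluated at $z[t]$, has mean at most $\varphi_t(x)+2m(t)/A$. Each has standard deviation at most $\sqrt{m(t)}/2$. Their maximum therefore has mean at most $\varphi_t(x)+2m(t)/A+2\sqrt{m(t)}$. This proves \eqref{eq:int}, because $\sqrt{m(t)}\le m(t)/A$.

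Sum \eqref{eq:frac} and \eqref{eq:int} over $t$, and use \eqref{eq:load} and \eqref{eq:epoch}.
\end{proof}

\begin{lemma}\label{lem:cost}
With probability at least $4/5$, we have $D(z,\pi)\le c_\pi+4\zeta+53\Lambda/A$ for all $\pi\in N$.
\end{lemma}
\begin{proof}
Let $D(p,\pi)$ be the expected distance to $\pi$ when the free candidates are placed independently according to the $p_v$. Let $\E_2$ denote expectation over the values drawn in Stage 2, with Stage 1 and all seeds fixed. Then $\E_2p_v$ is the marginal $\nu_v$. Put
\[
\bias=\sum_v\ \sum_{u\text{ ancestor of }v}\TV\big(\E_2[p_u\otimes p_v],\,\nu_{uv}\big).
\]
By (D1) and \eqref{eq:lp1}, we have $\E_2D(p,\pi)\le c_\pi+4\zeta+\bias$ for all $\pi\in N$.

The ancestors of $v$ in earlier epochs contribute at most $h(v)^-$ to the inner sum. Let $u$ be an ancestor in the same epoch. Then $T(u)\subseteq T(v)$, and averaging $p_v$ over the values of $T(v)\setminus T(u)$ gives the law of $z(v)$ under $\nu$ conditioned on $z_{T(u)}$. By Pinsker's inequality, the term of $u$ is at most $\sqrt{\MI_\nu(z(u);z(v)\mid z_{T(u)})/2}$. By Claim~\ref{clm:info} with $t=\rho(v)$, these terms add up to at most $h(v)/A$ in expectation. So \eqref{eq:load} and \eqref{eq:epoch} give $\E\,\bias\le5\Lambda/A$. Hence $\bias\le50\Lambda/A$ with probability at least $9/10$.

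In Stage 3, candidates in different bundles are independent. A loose candidate $v$ has fewer than $A$ ancestors in its own bundle, and $A\le h(v)/A$ because $h(v)>H_0\ge A^2$. So by (D1) and \eqref{eq:load},
\[
\E[D(z,\pi)\mid p]\le D(p,\pi)+\Lambda/A .
\]

It remains to bound two deviations. Given Stage 1 and the seeds, $D(p,\pi)$ is a function of the independent outcomes in the components. Given $p$, the distance $D(z,\pi)$ is a function of the independent outcomes in the bundles. In both cases the parts are disjoint and have length at most $\lambda$. By (D2), one part can change the function by at most $2A$ times its length. The squares of these bounds sum to at most $4A^2\lambda\Lambda$. By McDiarmid's inequality, each of the two functions exceeds its mean by $\Lambda/A$ with probability at most
\[
\exp\big(-\Lambda/(2A^4\lambda)\big)\le\frac1{20n}.
\]
A union bound over both functions and all $\pi\in N$ completes the proof.
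\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Since $\Phi(z)\ge0$, Lemma~\ref{lem:fair} gives $\Phi(z)\le10\zeta+90\Lambda/A$ with probability at least $9/10$. By Lemmas~\ref{lem:basic} and~\ref{lem:cfr}(b), $D(z,P(z))\le4\Phi(z)$. Together with Lemma~\ref{lem:cost}, this shows that with probability at least $7/10$, for all $\pi\in N$,
\[
D(P(z),\pi)\le c_\pi+44\zeta+413\Lambda/A=c_\pi+1046\gamma M\le c_\pi+\delta M.\qedhere
\]
\end{proof}

\subsection{The approximation scheme}\label{sec:final}

The remaining task is to guess the $n$ targets $c_\pi$ using only polynomially many trials.

\begin{lemma}\label{lem:targets}
Let $\eps,\rho,\Delta,N$ be as in Theorem~\ref{thm:windows}. In polynomial time one can list vectors $(c_\pi)_{\pi\in N}$ such that, for every ranking $\sigma^*$ with $D(\sigma^*,\rho)=\Delta$, one of them satisfies
\[
D(\sigma^*,\pi)+12\eps\Delta\le c_\pi\le D(\sigma^*,\pi)+16\eps\Delta\qquad\text{for all }\pi\in N.
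\]
\end{lemma}
\begin{proof}
Let $x$ and $y_\pi$ be the indicator vectors of $\Inv(\sigma^*)$ and $\Inv(\pi)$. In the Euclidean norm, $\|x\|^2=\Delta$ and $\|y_\pi\|^2\le\Delta/\eps$. Moreover $D(\sigma^*,\pi)=\Delta+\|y_\pi\|^2-2\langle x,y_\pi\rangle$.

Start with $\tilde x=0$. While some $\pi\in N$ has $|\langle x-\tilde x,y_\pi\rangle|>\eps\Delta$, add $\pm\eps^2y_\pi$ to $\tilde x$, using the sign of this inner product. Each step lowers $\|x-\tilde x\|^2$ by at least $2\eps^3\Delta-\eps^3\Delta$, so there are at most $\eps^{-3}$ steps. For the final $\tilde x$, the numbers $c_\pi=\Delta+\|y_\pi\|^2-2\langle\tilde x,y_\pi\rangle+14\eps\Delta$ are as required. We list these numbers for every sum $\tilde x$ of at most $\eps^{-3}$ vectors of the form $\pm\eps^2y_\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:coherent} the quota system is coherent. It suffices to achieve the factor $1+17\eps$ when $1/\eps\ge17$ is an integer.

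One \emph{round} of the algorithm is as follows. For each $\rho\in S$, add $P(\rho)$ to the list. For each $\rho\in S$ and each $\Delta\in[d^2]$, run Theorem~\ref{thm:windows} and Lemma~\ref{lem:targets}. For each resulting window system and each target vector, run Theorem~\ref{thm:round} with $M=C\Delta$ and $\delta=\eps/C$, and add its output to the list. A round takes polynomial time.

Fix a fair $\sigma^*$. Let $\rho\in S$ be an input closest to it, and let $\Delta=D(\sigma^*,\rho)$. If $\Delta=0$, then $P(\rho)=\sigma^*$. Otherwise, with probability at least $1/4$ the round produces a fair $\sigma$ such that, for all $\pi\in N$,
\[
D(\sigma,\pi)\le D(\sigma^*,\pi)+17\eps\Delta\le(1+17\eps)D(\sigma^*,\pi).
\]
Since $\rho\in N$, we get $D(\sigma,\sigma^*)\le D(\sigma,\rho)+\Delta\le3\Delta$. For $\pi\in S\setminus N$ we have $D(\sigma^*,\pi)\ge\Delta/\eps-\Delta\ge\Delta/(2\eps)$, and so
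\[
D(\sigma,\pi)\le D(\sigma^*,\pi)+3\Delta\le(1+6\eps)D(\sigma^*,\pi).
\]
Finally, run $O(d\log 2d)$ independent rounds and take a union bound over the at most $d!$ choices of $\sigma^*$.
\end{proof}

\section{Conclusion}

Under $k$-fairness and block fairness, rank aggregation has an approximation scheme for the Kendall tau and footrule distances and for every $q$-mean objective, including the center. The main case left open is strict fairness with three or more groups. There the quota system need not be coherent, and both halves of our proof rely on coherence through Lemma~\ref{lem:cfr}. It is also open whether the scheme extends to the general flag matroids of~\cite{AY26}, since Stage 3 of our rounding uses the partition into groups. Finally, it would be valuable to find a scheme with a moderate dependence on $\eps$.

\end{document}
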